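\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gbar}{\overline{\Delta G}}
\newcommand{\Gas}{\Delta G^{\mathrm{assoc}}}
\newcommand{\Gin}{\Delta G_{\mathrm{init}}}
\newcommand{\Gbp}{\Delta G_{\mathrm{bp}}}
\newcommand{\Gnt}{\Delta G_{\mathrm{nt}}}
\newcommand{\Qb}{Q^{\mathrm{bp}}}
\newcommand{\Ql}{Q^{\mathrm{lin}}}

\title{No complex left behind: Efficiently computing the equilibrium of an entire test tube of nucleic acid strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test tube of DNA or RNA is specified by a list of sequences and their concentrations, and its strands can bind into infinitely many different complexes. Since the work of Dirks, Bois, Schaeffer, Winfree and Pierce [SIAM Review, 2007], its equilibrium has been predicted by choosing a largest complex size, enumerating the exponentially many complexes up to that size, and computing a partition function for each. Recent algorithms extract the full energy landscape of one complex, but only for $\mathcal O(1)$ strands.

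We show that neither the enumeration nor the size limit is needed. For the unpseudoknotted nearest neighbour model, with rotational symmetry and any number of strand types of total length $N$, we give:
\begin{itemize}
\item A deterministic algorithm for the equilibrium of a test tube over \emph{all complexes of all sizes}, with total error $\varepsilon$, in time polynomial in $N$ and $\log(1/\varepsilon)$.
\item A polynomial time algorithm listing every complex that is present above a given threshold.
\item A polynomial time approximation of the free energy of a finite system, to within $\varepsilon$ per strand, once each strand has $\poly(N,1/\varepsilon)$ copies.
\item A proof that minimum free energy (MFE) for one complex of many strands is NP-hard in the nearest neighbour model, under a mild condition on its parameters.
\end{itemize}
So predicting one large complex is intractable, while predicting the test tube that contains it is not.
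\end{abstract}

\section{Introduction}

An experiment in molecular programming begins with some strands mixed in solution. Its designer wants to know which complexes will form, and in what amounts. The intended complexes are known in advance, but the unintended ones, including long polymers and aggregates, are not. Systems with over 200 different strands in one tube have been built, far beyond the reach of exhaustive analysis at the level of base pairs~\cite{patil}. This paper gives a polynomial time algorithm for that analysis.

\subsection{Background: the nearest neighbour model in a test tube}

The nearest neighbour model assigns a free energy $\Delta G(S)$ to each connected unpseudoknotted secondary structure $S$. We measure energies in units of $k_\mathrm{B}T$, so $S$ has Boltzmann weight $w_S=e^{-\Delta G(S)}$. Dirks et al.~\cite{dirks} studied two problems in this model.

In the \emph{complex} problem we are given $c$ strands and must sum $w_S$ over the structures that use exactly those strands. They solved it in $\mathcal O(N^3(c-1)!)$ time by extending McCaskill's dynamic program~\cite{mccaskill}. Shalaby and Woods gave an algorithm for MFE~\cite{sw25}, and then obtained MFE and density of states within that same bound from a magnified partition function~\cite{sw26}. They ask how far one can go beyond $c=\mathcal O(1)$.

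In the \emph{test tube} problem we are given $k$ strand types and their total concentrations $m=(m_1,\dots,m_k)$, as mole fractions. Let $a(S)\in\mathbb N^k$ count the strands of each type in $S$, and let $\Omega_L$ be the set of structures with at most $L$ strands. The equilibrium concentrations $x_S\ge0$ solve
\begin{equation}\label{eq:tube}
\text{minimise}\quad \sum_{S\in\Omega_L}x_S\Big(\log\frac{x_S}{w_S}-1\Big)\qquad\text{subject to}\quad\sum_{S\in\Omega_L}x_S\,a(S)=m .
\end{equation}
(In~\cite{dirks} structures with the same strands are merged into one variable, which gives an equivalent program.) Write $x^L$ for the solution and $F_L$ for its value, the free energy of the tube. This is the basis of test tube analysis in NUPACK~\cite{nupack}. The cap $L$ is a computational device with no physical meaning. The objects of real interest are the limits $x^\infty$ and $F_\infty$ as $L\to\infty$, which exist by Lemma~\ref{lem:eq}.

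\subsection{The challenge of too many complexes}

The method of~\cite{dirks} runs one dynamic program for each circular ordering of at most $L$ strands, and there are at least $k^L/L$ of these. Patil, Hhan and Soloveichik~\cite{patil} identify the choice of candidate complexes as the main bottleneck in equilibrium prediction, and prune the candidates in a coarser, domain-level model. Hardness results also look discouraging. With unboundedly many strands, MFE is NP-hard~\cite{condon} and the partition function is \#P-hard~\cite{ducloz}, already in the base pair matching model. Thus even the coefficients of the merged program appear intractable.

The closest algorithm to ours is the \emph{strand soup} algorithm of Boehmer, Berkemer, Will and Ponty~\cite{boehmer}. It folds a prescribed number of strands, drawn freely from a base set, in time polynomial in that number. We use its idea of letting the recursions choose the strands. It does not impose concentrations, and it bounds the number of strands. For finite $L$, our result is close to what one gets by combining that idea with the dual program of~\cite{dirks}. The main novelty is $L=\infty$.

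\begin{table}[t]\centering\small
\begin{tabular}{p{4.1cm}||p{5.3cm}|p{5.3cm}}
Input type & Previously & This paper\\\hline\hline
One complex, $\mathcal O(1)$ strands & Polynomial time~\cite{dirks,sw25,sw26} & \\\hline
One complex, many strands & Hard in the base pair matching model~\cite{condon,ducloz} & NP-hard in the nearest neighbour model [Theorem~\ref{thm:hard}]\\\hline
Test tube, cap $L$ & Time exponential in $L$~\cite{dirks} & $\poly(N,L,\log\frac1\varepsilon)$ [Theorem~\ref{thm:main}]\\\hline
Test tube, no cap & No algorithm known to us & $\poly(N,\log\frac1\varepsilon)$ [Theorem~\ref{thm:main}]\\\hline
Finite box, many copies of each strand & Explicit summation, for few strands~\cite{dirks} & Error $\varepsilon$ per strand in polynomial time [Theorem~\ref{thm:box}]\\\hline
\end{tabular}
\caption{Equilibrium prediction without pseudoknots. In the last three rows $N$ counts the bases in one copy of each strand type.}
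\end{table}

\subsection{Main results}

Running times count bit operations. All numerical inputs are written in binary, and $W\ge1$ bounds the absolute values of the finite energy parameters. For parameters of fixed precision the input length is polynomial in $N$. Write $|m|=\sum_i m_i$, and let $\Omega_\infty$ be the set of all structures.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given any strand types, nearest neighbour parameters, concentrations $m$, and $\varepsilon\in(0,1)$, outputs $\lambda\in\mathbb Q^k$ and $\widehat F\in\mathbb Q$ such that
\[
\sum_{S\in\Omega_\infty}\big|\,w_S\,e^{\lambda\cdot a(S)}-x^\infty_S\,\big|\le\varepsilon
\qquad\text{and}\qquad |\widehat F-F_\infty|\le\varepsilon ,
\]
in time polynomial in the input length and $\log(1/\varepsilon)$. The same holds for $\Omega_L,x^L,F_L$ with $L$ finite, in time that is also polynomial in $L$.
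\end{theorem}

The $k$ chemical potentials $\lambda_i$ therefore describe all the infinitely many concentrations at once. Nothing is assumed about the sequences or the sizes of the complexes they form, and the tube may even form a gel. The description is easy to decode. Below, an \emph{ordered complex} is the set of structures with a given circular strand ordering.

\begin{corollary}\label{cor:list}
With or without a cap, the following can be computed to additive error $\varepsilon$.
\begin{enumerate}
\item[(a)] The total concentration of complexes with exactly $c$ strands, and the concentration of each base pair within them.
\item[(b)] A list containing every ordered complex of concentration at least $\theta|m|$, together with the concentrations.
\end{enumerate}
The time is as in Theorem~\ref{thm:main}, and also polynomial in $c$ for (a) and in $1/\theta$ for (b).
\end{corollary}

The next result returns to finitely many strands. A \emph{box} holds $n_i\ge1$ copies of strand type $i$ and $M\ge|n|$ solvent molecules. Its partition function $Z(n)$ sums over all ways of forming complexes from these strands (Definition~\ref{def:box}).

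\begin{theorem}\label{thm:box}
There is a fixed polynomial $\mathcal P$ with the following property. For any box, let $m=n/M$ and $E=\mathcal P(N,W,\log M)\cdot|n|/\min_i n_i$. Then
\[
-MF_\infty-E\ \le\ \log Z(n)\ \le\ -MF_\infty .
\]
For any $\mathcal A\subseteq\Omega_\infty$ and $\varepsilon\in(0,1]$, the equilibrium number of complexes with structure in $\mathcal A$ is within $\varepsilon|n|$ of $M\sum_{S\in\mathcal A}x_S^\infty$, except with probability at most $2e^{E-\varepsilon^2|n|/3}$.
\end{theorem}

For fixed proportions of strands and solvent, $E$ is only polylogarithmic in the number of strands. By Theorem~\ref{thm:main}, $\frac1{|n|}\log Z(n)$ can be computed to within $\varepsilon$ in polynomial time whenever every $n_i\ge2\mathcal P/\varepsilon$. Theorem~\ref{thm:box} also shows that $x^\infty$ is the true large-volume limit of the microscopic model.

One might suspect that the nearest neighbour model is simply easier than the models used in~\cite{condon,ducloz}. Its hardness was left open in~\cite{ducloz}. Call a parameter set \emph{stack-favouring} if the stack with $\mathrm{CC}$ on one side and $\mathrm{GG}$ on the other has energy $g<0$, and every bulge or interior loop with only $\mathrm C$ on one side and only $\mathrm A,\mathrm G$ on the other has energy greater than $g$.

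\begin{theorem}\label{thm:hard}
For any fixed stack-favouring parameter set, computing the MFE of a connected unpseudoknotted structure on a given list of strands is NP-hard.
\end{theorem}

\subsection{Paper structure, and the key ideas}

Section~\ref{sec:def} has definitions. Section~\ref{sec:inf} removes the cap and reduces the problem to maximising a concave function of $\lambda$, which involves an infinite sum $\Xi(\lambda)$. Symmetry-weighted sums of this kind are a standard description of equilibrium self-assembly~\cite{stockmayer,ortiz}. Sections~\ref{sec:strategy}--\ref{sec:solve} prove Theorem~\ref{thm:main}, and Section~\ref{sec:app} proves the other results. There are three main obstacles.

\begin{enumerate}
\item \emph{There are infinitely many structures.} We index McCaskill-style recursions by positions in strand \emph{types}. This gives a polynomial size grammar, but a cyclic one, so it cannot be evaluated by filling in a table.
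\item \emph{A complex has no first strand.} The grammar counts a $c$-strand structure $c$ times, once symmetry is accounted for, and a grammar cannot divide by $c$. It can multiply by $e^{-\tau c}$. We approximate $1/c$ to $b$ bits, for all $c$ at once, by a positive sum of $\mathcal O(b^2)$ such exponentials. Approximations of this type are known from~\cite{beylkin,sachdeva}.
\item \emph{The optimum can lie at the very edge of the region where $\Xi$ converges.} We never evaluate $\Xi$. In logarithmic coordinates the equations of a grammar relax to convex inequalities, an idea used by Bendkowski, Bodini and Dovgal~\cite{bbd} to tune random samplers. We show that any violation of these inequalities can be repaired by lowering all the chemical potentials in proportion. This yields an everywhere finite convex function, and a running time with no condition number.
\end{enumerate}

\subsection{Future work}

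\begin{enumerate}
\item We have not optimised the polynomials or implemented the algorithm. Can a tube be solved at a cost close to that of folding one strand of length $N$?
\item Theorem~\ref{thm:main} controls the concentrations of finite complexes. It does not distinguish mass in a gel from mass in finite complexes of super-exponential size. Can the gel mass be computed efficiently?
\item Can the ratio $|n|/\min_i n_i$ be removed from Theorem~\ref{thm:box}?
\end{enumerate}

\section{Definition of test tube systems}\label{sec:def}

\subsection{Secondary structures and the energy model}

The \emph{strand types} are distinct words $s_1,\dots,s_k$ of total length $N$. A \emph{position} is a type together with an index into its word, so there are $N$ positions. We write $p\prec q$ if $p,q$ have the same type and $p$ comes strictly before $q$. In that case $d(p,q)$ is the number of bases strictly between them. Two positions are \emph{pairable} if their bases are complementary; $\mathrm G$--$\mathrm U$ pairs may be allowed too.

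\begin{definition}[Structures]
A \emph{linear structure} is a sequence of $c\ge1$ strands, with repeated types allowed, and a non-crossing set of disjoint base pairs that connects the strands. A \emph{structure} $S$ is a class of linear structures under cyclic rotation of the strands. We write $c(S)$ for its number of strands and $R(S)$ for the number of rotations that fix a representative. The class has $c(S)/R(S)$ members.
\end{definition}

A connected unpseudoknotted structure has only one non-crossing circular ordering~\cite[Theorem 2.1]{dirks}, so these are the usual physical structures.

Place the strands around a circle, leaving a \emph{nick} after each, and draw base pairs as chords. The chords cut the disc into \emph{loops}. The strands are connected if and only if no loop has two nicks. Indeed, a line joining two nicks of one loop separates the strands. Conversely, if the strands are disconnected then some component occupies an interval of the circle, and the nicks at its two ends lie in one loop.

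\begin{definition}[Nearest neighbour model, as in~\cite{dirks,sw26}]
A loop with a nick is \emph{exterior} and has energy $0$. Other loops are \emph{closed}, with the following energies.
\begin{itemize}
\item One base pair: the hairpin energy $H(p,q)$, where the loop runs from $p$ to $q$.
\item Two base pairs: the stack, bulge or interior loop energy $I(p,p',q',q)=I(q',q,p,p')$, where the two sides run from $p$ to $p'$ and from $q'$ to $q$.
\item $n_1\ge3$ base pairs and $n_2$ unpaired bases: $\Gin+n_1\Gbp+n_2\Gnt$.
\end{itemize}
All parameters are rationals of either sign. Entries of the tables $H,I$ may also be $+\infty$, in which case structures containing that loop are discarded. Let $\Gbar(S)$ be the sum of the loop energies plus $(c(S)-1)\Gas$. Then $\Delta G(S)=\Gbar(S)+\log R(S)$.
\end{definition}

Each member of the class $S$ has symmetry-naive weight $e^{-\Gbar(S)}$, and there are $c(S)/R(S)$ members. Hence
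\begin{equation}\label{eq:orbit}
\text{the linear structures representing $S$ have total symmetry-naive weight }\ c(S)\,w_S .
\end{equation}

\subsection{Tubes and boxes}

A test tube has rational concentrations $m_i>0$ with $|m|\le1$. The finite counterpart, also from~\cite{dirks}, is as follows.

\begin{definition}[Box]\label{def:box}
A state of a box is a vector $X\in\mathbb N^{\Omega_\infty}$ with $\sum_SX_S\,a(S)=n$. Its weight is $\prod_S(Mw_S)^{X_S}/X_S!$. The sum of these weights is $Z(n)$, and at equilibrium each state has probability proportional to its weight.
\end{definition}

\section{Complications at infinity: $\Omega_L$ versus $\Omega_\infty$}\label{sec:inf}

For $L\in\{1,2,\dots,\infty\}$ and $\lambda\in\mathbb R^k$, define
\[
x_S(\lambda)=w_Se^{\lambda\cdot a(S)},\qquad \Xi_L(\lambda)=\sum_{S\in\Omega_L}x_S(\lambda)\in(0,\infty],\qquad D_L(\lambda)=\lambda\cdot m-\Xi_L(\lambda).
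\]
For finite $L$, $D_L$ is the dual function of~\cite{dirks}. When a cap $L$ is in force we regard $x(\lambda)$ as zero outside $\Omega_L$. Put $\Lambda=7WN$, and let $\one$ be the all-ones vector.

\begin{lemma}[The equilibrium]\label{lem:eq}
For every $L\le\infty$, $D_L$ has a unique maximiser $\lambda^L$. Put $x^L=x(\lambda^L)$ and $F_L=D_L(\lambda^L)$.
\begin{enumerate}
\item[(a)] For finite $L$, $x^L$ is the unique solution of~\eqref{eq:tube}, and $F_L$ is its value.
\item[(b)] As $L\to\infty$, $F_L\to F_\infty$ and $\|x^L-x^\infty\|_1\to0$. Moreover $\sum_Sx^\infty_S\,a(S)\le m$.
\item[(c)] If $\xi=F_L-D_L(\lambda)\le1$, then $\|x(\lambda)-x^L\|_1\le3\sqrt\xi$.
\item[(d)] $F_L\ge-|m|\,(\Lambda+1-\log|m|)$, and $-(\Lambda+2)/m_i\le\lambda_i^L\le0$ for each $i$.
\end{enumerate}
\end{lemma}

Any deficit in the inequality of (b) is mass that escapes to ever larger complexes. This is the gel of Stockmayer's theory~\cite{stockmayer}.

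\begin{proof}
There are at most $k^c3^{Nc}\le e^{3Nc}$ linear structures with $c$ strands, and each has $\Gbar\ge-3WNc$. So at $\lambda=(\log|m|-\Lambda)\one$ we have $\Xi_L(\lambda)\le\sum_{c\ge1}|m|^ce^{-c}\le|m|$. This gives the first bound in (d).

An unpaired strand has weight $1$, so $D_L(\lambda)\le\sum_i(\lambda_im_i-e^{\lambda_i})$. The right side has compact superlevel sets. Also $D_L$ is upper semicontinuous, as an infimum of continuous functions. Hence a maximiser exists. If $D_L$ is finite at $\lambda$ and $\mu$, expanding the square gives
\begin{equation}\label{eq:hell}
2D_L\Big(\frac{\lambda+\mu}2\Big)-D_L(\lambda)-D_L(\mu)=\sum_{S\in\Omega_L}\Big(\sqrt{x_S(\lambda)}-\sqrt{x_S(\mu)}\Big)^2 .
\end{equation}
The terms for unpaired strands make this positive unless $\lambda=\mu$, so the maximiser is unique.

(a) The gradient of $D_L$ vanishes at $\lambda^L$, which says that $x^L$ is feasible. For any feasible $x$, the objective in~\eqref{eq:tube} minus $F_L$ equals $\sum_S\big(x_S\log(x_S/x^L_S)-x_S+x_S^L\big)$. This is non-negative, and is zero only when $x=x^L$.

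(b) The values $F_L$ are non-increasing and at least $F_\infty$, so the $\lambda^L$ lie in a compact set. Let $\mu$ be a limit point. For fixed finite $J$ and all $L\ge J$ we have $D_J(\lambda^L)\ge F_L$, hence $D_J(\mu)\ge\lim_LF_L$. Letting $J\to\infty$ gives $D_\infty(\mu)\ge\lim_LF_L\ge F_\infty$. Therefore $\mu=\lambda^\infty$, $F_L\to F_\infty$, and $x^L\to x^\infty$ coordinatewise. Fatou's lemma gives the mass inequality. For every $L\le\infty$ the structures with more than $J$ strands then have total concentration at most $1/J$, so the convergence holds in $\ell_1$.

(c) Take $\mu=\lambda^L$ in~\eqref{eq:hell}. The left side is at most $\xi$. Since $\|x^L\|_1\le1$, Cauchy--Schwarz gives $\|x(\lambda)-x^L\|_1\le\sqrt\xi\,(2+\sqrt\xi)$.

(d) The unpaired strand of type $i$ has concentration $e^{\lambda_i^L}\le m_i\le1$, so $\lambda^L\le0$. Finally, $-(\Lambda+2)\le F_L\le\lambda^L\cdot m\le\lambda_i^Lm_i$.
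\end{proof}

\section{Strategy: one recipe for the whole soup}\label{sec:strategy}

\begin{tcolorbox}[colback=blue!5,colframe=blue!65!black,title=Strategy: proof overview of Theorem~\ref{thm:main}]
\begin{enumerate}
\item Write a grammar of size $\mathcal O(N^4)$ for all linear structures (Lemma~\ref{lem:linear}).
\item Mix $\mathcal O(b^2)$ diluted copies of it to obtain $\Xi_\infty$ to $b$ bits (Lemmas~\ref{lem:quad} and~\ref{lem:recipe}).
\item Turn that grammar into one convex function and minimise it (Lemmas~\ref{lem:repair} and~\ref{lem:witness}).
\item Convert a near-optimal value into near-optimal concentrations (Lemma~\ref{lem:eq}(c)).
\end{enumerate}
\end{tcolorbox}

\begin{definition}[Weighted grammar]
A \emph{grammar} has a finite set $V$ of variables, a start variable $0$, and finitely many \emph{rules}. A rule $\rho$ has a parent variable, an ordered list of at most two child variables (never $0$), a weight $e^{\gamma_\rho}$, and a vector $a_\rho$ that is zero or a unit vector of $\mathbb N^k$. We present a grammar by its polynomials
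\[
f_v(y,z)=\sum_{\rho\text{ with parent }v}e^{\gamma_\rho}z^{a_\rho}\prod_{v'\text{ child in }\rho}y_{v'} .
\]
A \emph{tree} $t$ for $v$ is a finite derivation tree from $v$, with one rule at each node. It has $|t|$ nodes, weight $w(t)=\prod e^{\gamma_\rho}$ and composition $a(t)=\sum a_\rho$. A tree for $0$ is \emph{complete}. Put $Y_v(\lambda)=\sum_{t\text{ for }v}w(t)e^{\lambda\cdot a(t)}\in[0,\infty]$.
\end{definition}

Splitting a tree at its root shows that $Y_v(\lambda)=f_v(Y(\lambda),e^\lambda)$. We always \emph{trim} a grammar by deleting the variables and rules that occur in no complete tree. This takes polynomial time.

\section{The recipe: a grammar for all complexes}\label{sec:grammar}

\subsection{Linear structures}

In the following rules $p,q,p',q',r$ range over positions, and $z_p$ means $z_i$ for the type $i$ of $p$. The variable $\Qb_{p,q}$ exists only for pairable $p,q$. The hairpin term is present only if $p\prec q$, and terms of weight zero are omitted.
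\begin{align*}
\Ql&=\sum_iz_i+\sum_{p,q}z_p\,\Qb_{p,q}\,Q^{3'}_q\\
Q^{3'}_p&=1+\sum_{p'\succ p}\ \sum_q\Qb_{p',q}\,Q^{3'}_q\\
Q^{5'}_q&=e^{-\Gas}z_q+\sum_{q'\prec q}\ \sum_pQ^{5'}_p\,\Qb_{p,q'}\\
\Qb_{p,q}&=e^{-H(p,q)}+\sum_{p'\succ p,\ q'\prec q}e^{-I(p,p',q',q)}\,\Qb_{p',q'}\\
&\qquad+\sum_{q'\prec q}e^{-\Gin-\Gbp-d(q',q)\Gnt}\,Q^{m}_{p,q'}+Q^{3'}_p\,Q^{5'}_q\\
Q^{1}_{p,q}&=\sum_{p'\succ p}e^{-\Gbp-d(p,p')\Gnt}\,\Qb_{p',q}\\
Q^{m}_{p,q}&=\sum_r\big(Q^1_{p,r}+Q^m_{p,r}\big)\,Q^1_{r,q}
\end{align*}

\begin{lemma}\label{lem:linear}
The trees for $\Ql$ are in bijection with linear structures. A tree representing $S$ has weight $e^{-\Gbar(S)}$, composition $a(S)$, and at most $5Nc(S)$ nodes.
\end{lemma}

\begin{proof}
A \emph{branch} is a base pair together with everything it encloses in the linear order. Walk along a loop from $5'$ to $3'$, stepping over branches. The variables describe the following fragments.
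\begin{itemize}
\item $\Qb_{p,q}$: a branch that opens at position $p$ and closes at position $q$.
\item $Q^{3'}_p$: the part of an exterior loop after a base at position $p$, up to the nick.
\item $Q^{5'}_q$: the part of an exterior loop from the nick, up to just before a base at position $q$.
\item $Q^1_{p,q}$ and $Q^m_{p,q}$: a part of a multiloop that starts after $p$, ends with a branch closing at $q$, and has respectively one branch or at least two.
\end{itemize}
Each fragment of a connected structure matches exactly one rule. For $\Qb$ the rule is determined by the kind of loop that the pair encloses. If that loop is exterior, it splits at its unique nick. For $Q^{3'}$ we remove the first branch, if there is one, and for $Q^{5'}$ and $Q^m$ we remove the last. Unpaired stretches between the branches involved contain no nick, which is what $\prec$ expresses. The outermost loop already has the nick after the last strand. So either the structure is one unpaired strand, or its first branch opens on the first strand. These are the rules for $\Ql$.

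Conversely, every tree spells a string of positions with non-crossing pairs. Consecutive positions are either adjacent in one type or, at the split $Q^{3'}_pQ^{5'}_q$, the end of a type followed by the start of a type. The string begins at the start of a type and finishes at the end of one, so it is a sequence of whole strands. No loop receives two nicks, so the structure is connected.

Each loop is charged its energy once. The first strand is charged $z_i$, and each later strand is charged $e^{-\Gas}z_i$ at the nick before it. Apart from the root, each base pair accounts for at most three nodes and each nick for at most two. The total is at most $1+\frac32Nc+2c\le5Nc$.
\end{proof}

\subsection{Diluting: how to serve each complex exactly once}

By~\eqref{eq:orbit}, $\Ql$ gives $S$ the weight $c(S)w_S$. The next lemma, proved in Appendix~\ref{app}, removes the extra factor.

\begin{lemma}\label{lem:quad}
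For every integer $b\ge1$ there are $\mathcal O(b^2)$ pairs $(\omega_j,\tau_j)$, with $\omega_j>0$ and $\tau_j\ge0$, such that
\[
\frac1c\ \le\ \sum_j\omega_je^{-\tau_jc}\ \le\ \frac1c+2^{-b}\qquad\text{for all }c\ge1 .
\]
The numbers $\tau_j$ and $\log\omega_j$ have absolute value $\mathcal O(b)$ and are computable to any precision in polynomial time.
\end{lemma}

\begin{lemma}[Recipe]\label{lem:recipe}
Given $b$ and $L\le\infty$, we can construct a grammar of size polynomial in $N$ and $b$, and in $L$ if it is finite, with the following properties. Each complete tree $t$ represents some $S\in\Omega_L$, with $a(t)=a(S)$ and $|t|\le6Nc(S)$. The finitely many trees representing $S\in\Omega_L$ have total weight $\widetilde w_S$, where
\[
w_S\le\widetilde w_S\le\big(1+2^{-b}c(S)\big)\,w_S .
\]
\end{lemma}

\begin{proof}
For $L=\infty$, take one copy of the grammar of Lemma~\ref{lem:linear} for each $j$, replacing every $z_i$ by $e^{-\tau_j}z_i$. Add a start variable with a rule of weight $\omega_j$ leading to the $j$th copy of $\Ql$. By~\eqref{eq:orbit}, $\widetilde w_S=w_S\,c(S)\sum_j\omega_je^{-\tau_jc(S)}$, and Lemma~\ref{lem:quad} applies.

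For finite $L$, split each variable into $L+1$ versions according to the number of factors $z_i$ in its tree, and split the rules accordingly. Lead from the start, with weight $1/c$, to the version of $\Ql$ with $c$ factors. Then $\widetilde w_S=w_S$.
\end{proof}

\section{Computing the chemical potentials: the final piece}\label{sec:solve}

Fix $L$ and the grammar of Lemma~\ref{lem:recipe}. Let $\chi(u)=e^u$ for $u\le2$, continued along its tangent line for $u>2$. For $\lambda\in\mathbb R^k$ and $u\in\mathbb R^V$, define
\[
\eta(\lambda,u)=\max\Big\{0,\ \max_{v\in V}\big(\log f_v(e^u,e^\lambda)-u_v\big)\Big\},\qquad
\Psi(\lambda,u)=\chi(u_0)-\lambda\cdot m+6N\eta(\lambda,u).
\]
Each $\log f_v(e^u,e^\lambda)$ is the logarithm of a sum of exponentials of affine functions. So $\Psi$ is convex and finite everywhere. It can be evaluated to any additive precision in polynomial time, by factoring the largest term out of each sum.

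\begin{lemma}[Repair]\label{lem:repair}
If $u_0\le2$ and $\eta'\ge\eta(\lambda,u)$, then $\widehat\lambda=\lambda-6N\eta'\one$ satisfies
\[
-D_L(\widehat\lambda)\le\chi(u_0)-\lambda\cdot m+6N\eta'.
\]
\end{lemma}

\begin{proof}
For every $v$ we have $e^{-\eta'}f_v(e^u,e^\lambda)\le e^{u_v}$. By induction on height, the sum of $e^{-\eta'|t|}w(t)e^{\lambda\cdot a(t)}$ over trees for $v$ of bounded height is at most $e^{u_v}$. The same bound therefore holds for the sum over all trees for $v$. A complete tree representing $S$ has $|t|\le6Nc(S)$, so
\[
\Xi_L(\widehat\lambda)\le\sum_{t\text{ complete}}w(t)e^{\widehat\lambda\cdot a(t)}\le\sum_{t\text{ complete}}e^{-\eta'|t|}w(t)e^{\lambda\cdot a(t)}\le e^{u_0}.
\]
Finally, $-\widehat\lambda\cdot m\le-\lambda\cdot m+6N\eta'$ because $|m|\le1$.
\end{proof}

\begin{lemma}[A good point in a bounded region]\label{lem:witness}
Let $u^*_v=\log Y_v(\lambda^L)$. Then $u_0^*\le\log2$ and $\Psi(\lambda^L,u^*)\le-F_L+2^{-b}$. Every coordinate of $(\lambda^L,u^*)$ has absolute value at most an explicit integer $\Gamma$ with polynomially many bits.
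\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eq}(a,b), $\sum_Sc(S)x^L_S\le|m|\le1$. Lemma~\ref{lem:recipe} then gives $Y_0(\lambda^L)\le\Xi_L(\lambda^L)+2^{-b}\le2$.

Let $\Theta$ be an upper bound on $\max_\rho|\gamma_\rho|+\|\lambda^L\|_\infty$. By Lemma~\ref{lem:eq}(d) we can write one down with polynomially many bits. Each variable has a tree in which no variable repeats along a path. Such a tree has at most $2^{|V|}$ nodes, so $u_v^*\ge-2^{|V|}\Theta$. If $v'$ is a child in a rule with parent $v$, keeping only that rule in $f_v$ gives $u_{v'}^*\le u_v^*+(2^{|V|}+1)\Theta$. Every variable is reached from the start in at most $|V|$ such steps. Hence $u_v^*\le1+|V|(2^{|V|}+1)\Theta$.

In particular $u^*$ is finite. It satisfies the grammar's equations, so $\eta(\lambda^L,u^*)=0$ and $\Psi(\lambda^L,u^*)=Y_0(\lambda^L)-\lambda^L\cdot m\le-F_L+2^{-b}$.
\end{proof}

We use the ellipsoid method in the following form~\cite[Theorem 4.3.13]{gls}. Suppose we are given a full-dimensional rational box $\mathcal K$, a number $\delta>0$, and a convex function on the ambient space that can be evaluated to any additive precision in polynomial time. Then we can find a rational point within distance $\delta$ of $\mathcal K$ whose value is at most $\delta$ above the value at every point of $\mathcal K$ that is at least $\delta$ from the boundary. The time is polynomial in the encoding length of $\mathcal K$ and in $\log(1/\delta)$.

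\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the least $b$ with $\delta=2^{-b}\le\varepsilon^2/27$, and build the grammar. Let $\mathcal K$ be the box in which $u_0\le1$ and all coordinates have absolute value at most $\Gamma+1$. The point $(\lambda^L,u^*)$ lies in $\mathcal K$, at least $1-\log2>\delta$ from the boundary. So the ellipsoid method returns $(\lambda,u)$ with $u_0\le2$ and $\Psi(\lambda,u)\le-F_L+2\delta$.

Compute a rational $\eta'$ with $\eta(\lambda,u)\le\eta'\le\eta(\lambda,u)+\delta/(6N)$, and output the potentials $\widehat\lambda=\lambda-6N\eta'\one$. By Lemma~\ref{lem:repair},
\[
-F_L\ \le\ -D_L(\widehat\lambda)\ \le\ \Psi(\lambda,u)+\delta\ \le\ -F_L+3\delta .
\]
Lemma~\ref{lem:eq}(c) gives $\|x(\widehat\lambda)-x^L\|_1\le3\sqrt{3\delta}\le\varepsilon$. Output as $\widehat F$ the value of $-\Psi(\lambda,u)$, computed to within $\delta$. It is within $3\delta\le\varepsilon$ of $F_L$.
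\end{proof}

\section{Tasting the soup: applications}\label{sec:app}

\subsection{Listing the complexes that matter}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Run Theorem~\ref{thm:main} with an error $\varepsilon'$, chosen below, to get $\lambda$. For $c\le L$ and a word $\sigma$ of at most $c$ strand types, let $\mu_c(\sigma)$ be the sum of $e^{-\Gbar+\lambda\cdot a}$ over linear structures with $c$ strands whose ordering begins with $\sigma$. To compute it, refine each variable in Lemma~\ref{lem:linear} by the indices of the first and last strands of its fragment. Allow only type $\sigma_j$ for strand $j\le|\sigma|$. The refined grammar has polynomial size and finitely many trees, so it is acyclic after trimming. All its terms are positive, and its trees have polynomial size. Hence floating point evaluation with polynomially many bits gives any required relative precision.

(a) By~\eqref{eq:orbit}, $\mu_c(\text{empty word})/c=\sum_{c(S)=c}x_S(\lambda)$. To count pairs between positions $p$ and $q$, multiply the rules for $\Qb_{p,q}$ and $\Qb_{q,p}$ by a marker and differentiate the recursions. A structure has at most $Nc$ pairs, so $\varepsilon'=\varepsilon/(2Nc)$ suffices.

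(b) Take $\varepsilon'=\min(\varepsilon/2,\theta|m|/4)$. By the mass inequality we need only consider $c\le1/\theta$. If an ordering $\pi$ is fixed by $v(\pi)$ rotations, then $\mu_c(\pi)$ is $v(\pi)$ times the concentration of its ordered complex under $x(\lambda)$. So every prefix $\sigma$ of an ordering that must be listed has $\mu_c(\sigma)\ge\frac34\theta|m|$. Grow prefixes one strand at a time. Estimate $\mu_c$ to within $\frac14\theta|m|$, and keep a prefix when its estimate is at least $\frac12\theta|m|$. The values $\mu_c(\sigma)$ for prefixes of one length sum to at most $|m|+c\varepsilon'\le\frac54|m|$. Hence at most $5/\theta$ prefixes of each length are kept. Report each surviving $\pi$, up to rotation, with concentration $\mu_c(\pi)/v(\pi)$.
\end{proof}

\subsection{Finite boxes}

The plan is to record how often the tube uses each rule, round those frequencies to integers, and count the forests with the resulting rule counts. For a vector $\nu$ indexed by rules, let $\nu_v$ be the sum of $\nu_\rho$ over rules with parent $v$. Let
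\[
o_v(\nu)=\nu_v-\sum_\rho\nu_\rho\cdot(\text{number of occurrences of $v$ as a child in $\rho$}).
\]
If $\nu$ counts the rules in a forest, then $o_v(\nu)$ is the number of its trees that are trees for $v$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:forest}
Let $\nu$ be a non-negative integer vector with $o_v(\nu)\ge1$ for all $v$. Fix a list of variables in which each $v$ occurs $o_v(\nu)$ times. There are at least $\prod_v(\nu_v-1)!\big/\prod_\rho\nu_\rho!$ sequences of trees for the listed variables that together use each rule $\rho$ exactly $\nu_\rho$ times.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $X_S$ be independent Poisson variables with means $Mx^\infty_S$. Substituting $x_S^\infty=w_Se^{\lambda^\infty\cdot a(S)}$ gives
\[
\Pr\Big[\sum_SX_S\,a(S)=n\Big]=e^{MF_\infty}Z(n).
\]
Conditioned on this event, $X$ has the equilibrium distribution of the box. The upper bound on $\log Z(n)$ follows at once. The variable $\sum_{S\in\mathcal A}X_S$ is Poisson with mean at most $|n|$. By Bernstein's inequality it deviates from its mean by $\varepsilon|n|$ with probability at most $2e^{-\varepsilon^2|n|/3}$. So the last claim follows from the lower bound on $\log Z(n)$, which we now prove.

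Below, $\poly$ denotes a fixed polynomial in $N,W,\log M$, and $n_{\min}=\min_in_i$.

\emph{Step 1: the grammar.} Use Lemma~\ref{lem:recipe} with $L=\infty$ and $b=1+\lceil\log_2|n|\rceil$. It has $K\le\poly$ rules, at most $K$ variables, and $|\gamma_\rho|\le\poly$. Since $\widetilde w_S\le e^{c(S)/|n|}w_S$, the multinomial theorem gives
\begin{equation}\label{eq:Z}
e\,Z(n)\ \ge\ \sum_{j\ge1}\frac{M^j}{j!}\sum_{\substack{t_1,\dots,t_j\text{ complete}\\ a(t_1)+\dots+a(t_j)=n}}w(t_1)\cdots w(t_j).
\end{equation}
Every variable has a tree with $\mathcal O(N)$ nodes. Indeed, $\Qb$ can use its exterior rule, which also gives small trees for $Q^1$. A shortest chain of $Q^1$ variables realising $Q^m_{p,q}$ has at most $N+1$ links. The other cases are immediate. A \emph{context} for $v$ is a derivation from the start with exactly one unexpanded leaf, labelled $v$. We obtain one by following a shortest path from $0$ to $v$ and completing the siblings with small trees. Fix a tree $t_v$ for each $v$ and a context for each $v\ne0$, all with at most $s\le\poly$ nodes. Put $\Delta=4K^2s$.

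Suppose $n_{\min}\le\Delta$. The state with no base pairs shows that $Z(n)\ge1$, and Lemma~\ref{lem:eq}(d) gives $-MF_\infty\le|n|(\Lambda+1+\log M)\le\poly\cdot|n|/n_{\min}$. So we may assume $n_{\min}>\Delta$.

\emph{Step 2: rule frequencies.} Choose a finite $L$ with $MF_L\le MF_\infty+1$. For each complete tree $t$ representing some $S\in\Omega_L$, put $y_t=Mx^L_Sw(t)/\widetilde w_S$. Since $\widetilde w_S\ge w_S$, Lemma~\ref{lem:eq}(a) gives
\begin{equation}\label{eq:y}
\sum_ty_t\,a(t)=n,\qquad\sum_ty_t\Big(\log\frac{y_t}{Mw(t)}-1\Big)\le MF_\infty+1 .
\end{equation}
Let $\varphi_\rho$ be the sum over $t$ of $y_t$ times the number of uses of $\rho$ in $t$. Then $\varphi_0=\sum_ty_t$, $o_v(\varphi)=0$ for $v\ne0$, and $\sum_\rho\varphi_\rho\le6N|n|$.

Consider the random derivation that expands $v$ by rule $\rho$ with probability $\varphi_\rho/\varphi_v$. Let $P(t)$ be the probability that it produces $t$. Then $\sum_tP(t)\le1$, so the log-sum inequality gives $\sum_ty_t\log(y_t/P(t))\ge\varphi_0\log\varphi_0$. Combining this with~\eqref{eq:y},
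\begin{equation}\label{eq:H}
-MF_\infty-1\ \le\ \mathcal H(\varphi):=\varphi_0\Big(1+\log\frac M{\varphi_0}\Big)+\sum_\rho\varphi_\rho(\gamma_\rho-\log\varphi_\rho)+\sum_v\varphi_v\log\varphi_v .
\end{equation}

\emph{Step 3: rounding.} Let $\kappa=1-\Delta/n_{\min}$. Form $\nu$ by taking $\lfloor\kappa\varphi_\rho\rfloor$ for each $\rho$, and then adding the rule counts of $K$ copies of every $t_v$. For $v\ne0$, rounding down leaves $o_v$ in $(-K,2K]$, and the added trees raise it by $K$. So $1\le o_v(\nu)\le3K$. Also $o_0(\nu)=\nu_0\ge1$, so Lemma~\ref{lem:forest} applies.

In each of the resulting sequences, insert every tree for $v\ne0$ into the context for $v$. The added trees and contexts have at most $\Delta$ nodes in total, and each node contributes at most one strand. So the total composition is at most $\kappa n+\Delta\one\le n$, and it has at least $\kappa|n|-K$ strands. Append fixed two-node trees for unpaired strands until the composition is exactly $n$. At most $(1-\kappa)|n|+K$ are needed.

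This maps our sequences injectively to terms of~\eqref{eq:Z}. All of them have the same number $j$ of trees. Since $\nu_0\le j\le|n|\le M$, we have $M^j/j!\ge M^{\nu_0}/\nu_0!$. Therefore
\[
\log Z(n)\ \ge\ \log\frac{M^{\nu_0}}{\nu_0!}+\sum_\rho\nu_\rho\gamma_\rho+\log\frac{\prod_v(\nu_v-1)!}{\prod_\rho\nu_\rho!}-\poly\cdot\big(1+(1-\kappa)|n|\big).
\]

\emph{Step 4: comparison.} We have $\sum_v\nu_v=\sum_\rho\nu_\rho\le6N|n|$. By Stirling's formula, the first three terms above sum to at least $\mathcal H(\nu)-\poly$. Next, $\|\nu-\varphi\|_1\le6N(1-\kappa)|n|+K+\Delta$. For $\alpha,\alpha'\in[0,T]$ with $T\ge1$ we have $|\alpha\log\alpha-\alpha'\log\alpha'|\le|\alpha-\alpha'|(1+\log T)+1$. Applying this to each term gives
\[
\mathcal H(\nu)\ge\mathcal H(\varphi)-\poly\cdot\big(1+(1-\kappa)|n|\big).
\]
Finally $(1-\kappa)|n|=\Delta|n|/n_{\min}$, and~\eqref{eq:H} completes the proof.
\end{proof}

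\subsection{One complex is harder than the whole tube}

We adapt the packing gadget that Lyngs\o~\cite{lyngso} used for a single pseudoknotted strand.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In \textsc{3-Partition} we are given integers $\ell_1,\dots,\ell_{3\beta}$ strictly between $B/4$ and $B/2$, with sum $\beta B$. We must decide whether they split into $\beta$ groups of sum $B$. This is NP-hard even in unary~\cite{garey}. Take one \emph{scaffold} strand $(\mathrm G^B\mathrm A)^\beta$ and $3\beta$ \emph{staple} strands $\mathrm C^{\ell_j}$. The scaffold is unique, so $R(S)=1$ for every structure $S$.

Every base pair joins the scaffold to a staple. Non-crossing pairs therefore form a ladder, and each closed loop has one side on the scaffold and one on a staple. A structure with $P\le\beta B$ pairs has $P+1$ loops, of which exactly $3\beta+1$ are exterior. Each of the $P-3\beta$ closed loops has energy at least $g$, where $g<0$, with equality only for stacks. Hence
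\[
\Delta G(S)\ \ge\ (\beta B-3\beta)\,g+3\beta\,\Gas ,
\]
with equality exactly when every $\mathrm C$ and $\mathrm G$ is paired and every closed loop is a stack.

In that case, two adjacent bases of a staple bound a closed loop, so their partners are adjacent on the scaffold. Each staple thus lies within one block $\mathrm G^B$, and the blocks are covered exactly. This is a partition. Conversely, given a partition, binding its groups to the blocks gives a connected unpseudoknotted structure that attains equality.
\end{proof}

\appendix
\section{Appendix: omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
We use the trapezoidal rule, as in~\cite{beylkin,sachdeva}. Let $B=b+3$, $h=1/B$, and $\psi_c(t)=e^t\exp(-ce^t)$. This is a Schwartz function, with Fourier transform
\[
\int\psi_c(t)e^{-iyt}\,dt=c^{iy-1}\,\Gamma(1-iy),
\]
where $\Gamma$ now denotes the gamma function. At $y=0$ the transform equals $1/c$. Since $|\Gamma(1-iy)|^2=\pi y/\sinh(\pi y)$, we have $|\Gamma(1-iy)|\le e^{-|y|}$ for $|y|\ge2\pi$. Poisson summation gives, for every $c\ge1$,
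\[
\Big|\,h\sum_{j\in\mathbb Z}\psi_c(jh)-\frac1c\,\Big|\le2\sum_{l\ge1}e^{-2\pi lB}\le e^{-B}.
\]
Keep only the terms with $-B^2\le j\le J=\lceil B\log B\rceil$. The terms with $j<-B^2$ contribute at most $\int_{-\infty}^{-B}e^t\,dt=e^{-B}$. We have $\psi_c\le\psi_1$, and $\psi_1$ decreases on $[0,\infty)$. So the terms with $j>J$ contribute at most $\int_{Jh}^\infty\psi_1(t)\,dt\le e^{-B}$.

With $\tau_j=e^{jh}$ and $\omega_j=h\tau_j$, the remaining sum $\sum_j\omega_je^{-\tau_jc}$ lies between $1/c-3e^{-B}$ and $1/c+e^{-B}$. Add one more pair $(\omega,\tau)=(3e^{-B},0)$. The sum now lies between $1/c$ and $1/c+4e^{-B}\le1/c+2^{-b}$. The bounds on the number and sizes of the pairs are immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
We add edges one at a time, as in Pitman's proof of Cayley's formula~\cite{pitman}. Create $\nu_\rho$ labelled nodes for each rule $\rho$. Each node has an empty slot for every child of its rule. Call a node a $v$-node if its rule has parent $v$.

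Go through the slots in a fixed order. Fill a slot for variable $v$ with any parentless $v$-node other than the root of the tree that currently contains the slot. This never creates a cycle. If $i$ slots for $v$ have been filled already, there are at least $\nu_v-i-1$ choices. There are $\nu_v-o_v$ slots for $v$, so the product of these lower bounds is $(\nu_v-1)!/(o_v-1)!$.

At the end exactly $o_v$ of the $v$-nodes are parentless, and they can be assigned to the occurrences of $v$ in the list in $o_v!$ ways. We obtain at least $\prod_v(\nu_v-1)!$ distinct labelled sequences of trees. Each unlabelled sequence has exactly $\prod_\rho\nu_\rho!$ labellings.
\end{proof}

\end{document}
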